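\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Limiting absorption for a critically submerged body]
{On limiting absorption for water waves over a critically submerged
body: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider time-harmonic waves in deep water over a body which
touches the free surface at one point. Assuming uniqueness in the
energy class, Kamotski and Maz'ya proved that there is exactly one
solution which is outgoing both at infinity and in the two cusps at
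the point of contact, and that it is the limit of solutions with
absorption. We give a short self-contained proof of this theorem, in
the same function spaces.

The asymptotic theory of elliptic problems in cuspidal domains is not
used. It is replaced by two first order ordinary differential
equations, for the mean of the potential and for the flux through a
cross-section of the cusp. One argument covers the frequencies above,
at and below the threshold.
\end{abstract}

\maketitle

\section{Introduction.}

We are concerned with small oscillations of infinitely deep water
around a body which reaches the surface from below. Let
$x=(x_1,x_2)$, where $x_2$ is the depth, so that the surface is
$\Gamma=\{x_2=0\}$. The body is a bounded domain
$\widetilde\Omega\subset\mathbb R^2_+=\{x_2>0\}$ whose smooth
boundary $S$ meets $\Gamma$ at the origin $O$ alone. The water fills
$\Omega=\mathbb R^2_+\setminus\overline{\widetilde\Omega}$. Near $O$
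it forms a pair of cusps,
\[
\Omega_\tau=\{x:\ |x_1|<\tau,\ 0<x_2<\phi(x_1)\},\qquad
\Omega^\pm_\tau=\Omega_\tau\cap\{\pm x_1>0\},
\]
where $\tau$ is small, $\phi(0)=\phi'(0)=0$ and
$\kappa:=\phi''(0)>0$. With $n$ the outward normal and $\nu>0$ fixed,
the velocity potential satisfies
\begin{equation}\label{P}
\Delta v=f\ \text{ in }\Omega,\qquad
\partial_nv=g_1\ \text{ on }S,\qquad
\partial_nv-\nu v=g_2\ \text{ on }\Gamma .
\end{equation}
Solutions are always taken in $H^2_{loc}(\overline\Omega\setminus O)$.

The theory for bodies which stay away from the surface is presented in
\cite{KMV}. For bodies which cross it non-tangentially, see the recent
paper \cite{MOT} and its references. Radiation conditions at a cusp of
a bounded domain were studied in \cite{KaM} and \cite{NT}. Problem
\eqref{P} itself was solved by Kamotski and Maz'ya \cite{KM} under the
following assumption.

\smallskip
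\textbf{Condition 1.} For $f=0$, $g_1=0$, $g_2=0$, the only solution
of \eqref{P} in
$V=\{v:\nabla v\in L_2(\Omega),\ v\in L_2(\partial\Omega)\}$ is $v=0$.
\smallskip

Their main theorem provides a unique solution such that
\begin{align*}
v&\sim c_{1,2}\,e^{-i\nu|x_1|-\nu x_2}&&\text{as }x_1\to\pm\infty,\\
v&\sim c_{3,4}\,|x_1|^{-1/2+\theta_0}&&\text{as }x\to O
\text{ in }\Omega_\tau^\pm ,
\end{align*}
and identifies it as the limit of solutions with vanishing absorption.
Here $\theta_0=(1/4-2\nu/\kappa)^{1/2}$. In the principal case
$\nu>\kappa/8$ \cite[Theorem 3.7]{KM} this root lies on the positive
imaginary axis, and waves run into the cusps. The companion results
\cite[Corollary 3.8, Theorem 3.10]{KM} deal with $\nu=\kappa/8$, where
Condition~1 is strengthened, and with $\nu<\kappa/8$. All three are
contained in Theorem \ref{main} below. We do not revisit the study of
the scattering matrix which is built on them in \cite[Section 4]{KM}.

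The proof in \cite{KM} imports three theorems from \cite{KaM}: a
weighted estimate for non-exceptional weights, the existence of two
special solutions in a cusp, and the expansion of a general solution
in terms of these. At infinity it uses the Fourier transform with a
shift of contour, followed by a multiplier estimate with exponential
weights.

We need none of these results. Integrating \eqref{P} across the cusp
gives a first order system for the mean value and the flux. Up to
errors which are smaller by a factor $|x_1|$, the system has constant
coefficients in the variable $\ln|x_1|$. We put it in triangular form
and apply Hardy's inequality twice. The first step excludes the
incoming wave and the second produces the outgoing one. We never
divide by the difference of the two exponents, so the estimates are
uniform in the absorption even when $\nu=\kappa/8$. Second derivatives
are estimated separately, for all weights at once, by noting that the
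vertical velocity solves a Dirichlet problem. Besides Hardy's
inequality, the only tools are the theorems of Lax--Milgram and
Rellich and local $H^2$ regularity at a smooth boundary.

Several ingredients are borrowed. The absorbing problem, the model
waves, the flux identity and the final compactness argument are as in
\cite{KM}; the last is the classical method of Eidus \cite{E}. The
projection on $e^{-\nu x_2}$, a device found already in John \cite{J},
and the energy estimate for its complement are taken from the appendix
of \cite{KM}. Cross-sectional means are used in \cite{KaM}, and the
Euler equation behind our system is familiar from dimension reduction,
see e.g.\ \cite[Section 2.1]{NPT}. For $H^2$ estimates by integration
by parts in non-smooth and cuspidal domains, cf.\ \cite{G} and
\cite{AADL}.

Section 2 treats the half-plane without the body and Section 3 treats
a single cusp. In Section 4 we join the two and let the absorption
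tend to zero. The Appendix contains the proof of the regularity lemma
and a comparison of our norms with those of \cite{KM}.

\section{Problem in the half-plane.}

Let $B_r=\{|x|<r\}$. Fix $N$ with $\widetilde\Omega\subset B_N$, a
number $R\ge2N$, and a smooth real function $\eta$ which equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. We write $\|\cdot\|_\Theta$ for
the norm in $L_2(\Theta)$, omitting $\Theta$ when it is clear.
Constants implied by $\lesssim$ and $O(\cdot)$ never depend on the
absorption $\ve\in[0,1]$ or on the functions being estimated.

Let $k=(\nu^2-i\ve)^{1/2}$ with $\re k>0$. The \emph{outgoing waves at
infinity} are
\[
U_1^\ve(x)=\eta(x_1/N)\,e^{-ikx_1-\nu x_2},\qquad
U_2^\ve(x)=U_1^\ve(-x_1,x_2),
\]
and remainders are measured by
\[
\|u\|_{\dot H^2(\Theta)}=\|\nabla^2u\|_\Theta+\|\nabla u\|_\Theta
+\|(1+x_2)^{-1}u\|_\Theta .
\]

\begin{lemma}\label{half}
Let $\ve>0$, let $F\in L_2(\mathbb R^2_+)$ vanish outside $B_{2R}$,
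and let $u\in H^1(\mathbb R^2_+)$ satisfy $\Delta u-i\ve u=F$ in
$\mathbb R^2_+$ and $\partial_nu=\nu u$ on $\Gamma$. Then
\[
u=c_1U_1^\ve+c_2U_2^\ve+\tilde u,\qquad
|c_1|+|c_2|+\|\tilde u\|_{\dot H^2(\mathbb R^2_+)}\lesssim\|F\|,
\]
where $c_1,c_2$ are fixed by requiring $\tilde u(x_1,\cdot)$ to be
orthogonal to $e^{-\nu x_2}$ for large $|x_1|$.
\end{lemma}

\begin{proof}
For all $\xi\in H^1(\mathbb R^2_+)$ we have
\[
\mathcal B(u,\xi):=\int_{\mathbb R^2_+}
(\nabla u\cdot\nabla\bar\xi+i\ve u\bar\xi)\,dx
-\nu\int_\Gamma u\bar\xi\,dx_1=-\int_{\mathbb R^2_+}F\bar\xi\,dx .
\]
Put $\psi=\sqrt{2\nu}\,e^{-\nu x_2}$ and
$A_\xi(x_1)=\int_0^\infty\xi\psi\,dx_2$. Integration by parts gives
\begin{equation}\label{parts}
\int_0^\infty\partial_2\xi\,\psi'\,dx_2-\nu\,\xi(x_1,0)\psi(0)
=-\nu^2A_\xi(x_1).
\end{equation}
Hence the functions $\alpha(x_1)\psi(x_2)$ are $\mathcal B$-orthogonal
to the functions $\xi$ with $A_\xi=0$, and the two terms of
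$u=A_u\psi+w$ can be treated separately.

The first satisfies $A_u''+k^2A_u=A_F$. Since $A_u\in L_2(\mathbb R)$
and $\im k<0$,
\[
A_u(x_1)=\frac i{2k}\int_{-2R}^{2R}e^{-ik|x_1-y|}A_F(y)\,dy .
\]
Thus $A_u\psi=c_1U_1^\ve+c_2U_2^\ve$ for $|x_1|>2R$, and
$|c_1|+|c_2|+\|A_u\|_{H^2(-2R,2R)}\lesssim\|F\|$.

It remains to bound $w$ in $\dot H^2$. If $A_\xi=0$, then
\eqref{parts} and the Cauchy--Schwarz inequality give
$2\nu\|\xi\|^2_\Gamma\le\|\partial_2\xi\|^2$. For such $\xi$,
therefore,
\[
\mathcal B(w,\xi)=-\int F\bar\xi\,dx,\qquad
\re\mathcal B(\xi,\xi)\ge\tfrac12\|\nabla\xi\|^2,
\]
and Hardy's inequality gives
$\|(1+x_2)^{-1}\xi\|\lesssim\|\partial_2\xi\|+\|\xi\|_\Gamma
\lesssim\|\nabla\xi\|$. The choice $\xi=w$ yields
\[
\|\nabla w\|+\|(1+x_2)^{-1}w\|+\sqrt\ve\,\|w\|\lesssim\|F\| .
\]
Taking for $\xi$ a second difference quotient of $w$ in $x_1$, we get
$\|\nabla\partial_1w\|\le2\|F\|$. The last derivative is
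$\partial_2^2w=F-A_F\psi+i\ve w-\partial_1^2w$.
\end{proof}

\section{Problem in a cusp.}

We work in the right cusp; the left one is obtained by reflection.
For $\delta\le\tau$ write $\Pi_\delta=\Omega_\delta^+$, and put
\[
t=x_1,\qquad z=x_2/\phi(t),\qquad
\av u(t)=\int_0^1u(t,z\phi(t))\,dz .
\]
On almost every cross-section, its endpoints included,
\begin{equation}\label{cross}
|u-\av u|\le\phi\,\av{|\partial_2u|},\qquad
\av{|u|}^2\le\phi^{-1}\int_0^{\phi}|u|^2dx_2 .
\end{equation}
Recall that $\phi=\kappa t^2/2+O(t^3)$. We have
$\partial_n=-\partial_2$ on $\Gamma$ and
$J\partial_n=\partial_2-\phi'\partial_1$ on $S$, where
$J=(1+\phi'^2)^{1/2}$. Consider the problem
\begin{equation}\label{C}
\begin{gathered}
\Delta u-i\ve u=f\ \text{ in }\Pi_\tau,\\
\partial_nu+i\ve u=G\ \text{ for }z=1,\qquad
\partial_nu-(\nu-i\ve)u=G\ \text{ for }z=0,
\end{gathered}
\end{equation}
in which the boundary data are the traces of one function $G$. For
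real $s$ set
\begin{align*}
[f,G]_s&=\|t^sf\|_{\Pi_\tau}+\|t^s\nabla G\|_{\Pi_\tau}
+\|t^{s-2}G\|_{\Pi_\tau},\\
\|u\|_{s,\Theta}&=\|t^s\nabla^2u\|_\Theta+\|t^{s-1}\nabla u\|_\Theta
+\|t^{s-2}u\|_\Theta+\|t^{s-2}\partial_2u\|_\Theta .
\end{align*}

Away from $O$ we use classical regularity, see e.g.\
\cite[Chapter 4]{McL}. Let $K\subset K'$ be bounded open subsets of
$\Omega$ with $O\notin\overline{K'}$ and
$\operatorname{dist}(K,\Omega\setminus K')>0$. Let $u\in H^1(K')$
satisfy weakly $\Delta u-i\ve u=f$ in $K'$ and $\partial_nu+\beta u=G$
on $\partial\Omega\cap\partial K'$, with $\beta$ in a bounded subset
of $C^1$. Then
\begin{equation}\label{ell}
\|u\|_{H^2(K)}\lesssim\|u\|_{K'}+\|f\|_{K'}+\|G\|_{H^1(K')} .
\end{equation}
The counterpart of \eqref{ell} at the tip holds for every weight. It
is proved in the Appendix by two energy estimates.

\begin{lemma}\label{reg}
Let $s\in\mathbb R$ and $0<\delta<\delta'\le\tau$. Every solution of
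\eqref{C} satisfies
\[
\|u\|_{s,\Pi_\delta}\lesssim\|t^{s-2}u\|_{\Pi_{\delta'}}+[f,G]_s .
\]
\end{lemma}

Next we recall the \emph{outgoing wave in the cusp} from \cite{KM}.
Let $\theta_\ve$ be the square root of $1/4-2(\nu-2i\ve)/\kappa$ in
the closed first quadrant. It is continuous in $\ve\in[0,1]$. The
number $\Lambda=1/2-\theta_\ve$ satisfies
\begin{equation}\label{Lam}
\Lambda(1-\Lambda)=2(\nu-2i\ve)/\kappa,\qquad\re\Lambda\le1/2 .
\end{equation}
Put $W_\ve=t^{-\Lambda}\bigl(1+t^2Q(z)\bigr)$, where
\[
Q(z)=\frac\kappa2(\nu-i\ve)\Bigl(\frac{(z-1)^2}2-\frac16\Bigr)
-\frac\kappa2(\kappa\Lambda+i\ve)\Bigl(\frac{z^2}2-\frac16\Bigr).
\]

\begin{lemma}\label{wave}
The function $W_\ve$ solves \eqref{C} with data such that
$[f,G]_s\lesssim1$ for each $s>0$. If $s>1-\re\theta_0$, then also
$\|W_\ve\|_{s,\Pi_\tau}\lesssim1$ for small $\ve$.
\end{lemma}

\begin{proof}
Since $\partial_2z=1/\phi$ and $\partial_1^jz=O(t^{-j})$, we find
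\begin{align*}
(\Delta-i\ve)W_\ve&=t^{-\Lambda-2}
\bigl(\Lambda(\Lambda+1)+4Q''/\kappa^2+O(t)\bigr),\\
(\partial_n+i\ve)W_\ve|_{z=1}&=t^{-\Lambda}
\bigl(2Q'(1)/\kappa+\kappa\Lambda+i\ve+O(t)\bigr),\\
(\partial_n-\nu+i\ve)W_\ve|_{z=0}&=t^{-\Lambda}
\bigl(-2Q'(0)/\kappa-\nu+i\ve+O(t)\bigr),
\end{align*}
the last two brackets being smooth on $[0,\tau]$. The three constant
terms vanish by \eqref{Lam} and the definition of $Q$. With $G$ linear
in $z$ we get $|f|+|\nabla G|+t^{-2}|G|\lesssim t^{-3/2}$, which
proves the first claim. The second follows from
\[
t^2|\nabla^2W_\ve|+t|\nabla W_\ve|+|W_\ve|+|\partial_2W_\ve|
\lesssim t^{-1/2+\re\theta_\ve}. \qedhere
\]
\end{proof}

For functions on $(0,\tau/2)$ put $\|y\|_*=\|t^{s-1}y\|_{(0,\tau/2)}$.
We use Hardy's inequality in the following form.

\begin{lemma}\label{hardy}
Let $d:=\re\alpha+1/2-s\ne0$ and $\|p\|_*<\infty$. Every solution of
$ty'+\alpha y=p$ has the form $y=ct^{-\alpha}+y_1$ with
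$\|y_1\|_*\le|d|^{-1}\|p\|_*$.
\end{lemma}

\begin{proof}
Extend $p$ by zero. A particular solution is
$y_1=\int_0^1\sigma^{\alpha-1}p(\sigma t)\,d\sigma$ if $d>0$, and
$y_1=-\int_1^\infty\sigma^{\alpha-1}p(\sigma t)\,d\sigma$ if $d<0$.
Now use $\|p(\sigma\,\cdot)\|_*\le\sigma^{1/2-s}\|p\|_*$ and
Minkowski's inequality.
\end{proof}

From here to the end of Section 4 we fix $s$ such that
\begin{equation}\label{adm}
0<s\le1,\qquad s\ne1-\re\theta_0 .
\end{equation}
For $\nu\ge\kappa/8$ this means $0<s<1$. The next theorem is the
central step. Its right-hand side contains $u$ with the weight
$t^{s-1}$, while its left-hand side controls the remainder with the
weight $t^{s-2}$.

\begin{theorem}\label{cusp}
Let $\ve$ be small, and let $u$ solve \eqref{C} with $[f,G]_s<\infty$
and $\nabla u,\ t^{-1}u\in L_2(\Pi_\tau)$. Then $u=cW_\ve+\tilde u$,
where
\[
|c|+\|\tilde u\|_{s,\Pi_{\tau/4}}\lesssim
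M:=\|t^{s-1}u\|_{\Pi_\tau}+[f,G]_s .
\]
If $s>1-\re\theta_0$, one can take $c=0$.
\end{theorem}

\begin{proof}
All errors will be bounded by the function
\[
\varrho(t)=\av{\,t|u|+t^2|\nabla u|+t^2|f|+|G|+t^2|\nabla G|\,}.
\]
Lemma \ref{reg}, with $s+1$ in place of $s$, gives
$\|t^s\nabla u\|_{\Pi_{\tau/2}}\lesssim M$. By \eqref{cross},
therefore,
\begin{equation}\label{rho}
\|\varrho\|_*\lesssim M,\qquad |u-\av u|+|G|\lesssim\varrho .
\end{equation}

Introduce the mean and the normalised flux,
\[
a=\av u,\qquad b=\frac2{\kappa t}\int_0^{\phi}\partial_1u\,dx_2 .
\]
Both lie in $L_2(0,\tau)$, by \eqref{cross} and the hypothesis on $u$.
Differentiating, we obtain the exact identities
\begin{gather}
a'=\av{\partial_1u}+\phi'\av{z\,\partial_2u},\label{mean}\\
\frac\kappa2\,(tb)'=\phi\av{\Delta u}
-J\partial_nu|_{z=1}-\partial_nu|_{z=0}.\notag
\end{gather}
By \eqref{C} and \eqref{rho}, the right-hand side of the second one is
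$-(\nu-2i\ve)a+O(\varrho)$. Also $b=(t+O(t^2))\av{\partial_1u}$. In
view of \eqref{Lam}, the identities become
\[
ta'=b+O(\varrho),\qquad (tb)'=-\Lambda(1-\Lambda)a+O(\varrho).
\]
In terms of $h=b+\Lambda a$ this system is triangular:
\begin{equation}\label{tri}
th'+(1-\Lambda)h=O(\varrho),\qquad ta'+\Lambda a=h+O(\varrho).
\end{equation}
Lemma \ref{hardy} applies to both equations, with
$d=1-s\pm\re\theta_\ve$. By \eqref{adm}, these numbers stay away from
zero for small $\ve$.

The first equation gives $h=c't^{-1/2-\theta_\ve}+h_1$ with
$\|h_1\|_*\lesssim M$. Now $h$ is square integrable near $0$, and so
is $h_1$ because $s\le1$, but $t^{-1/2-\theta_\ve}$ is not. Hence
$c'=0$. The second equation then gives
\[
a=ct^{-\Lambda}+a_1,\qquad\|a_1\|_*\lesssim M .
\]
Taking $L_2$ norms over $(\tau/4,\tau/2)$, we see that $|c|\lesssim M$.

The function $\tilde u=u-cW_\ve$ satisfies
$|\tilde u|\lesssim\varrho+|a_1|+|c|t^{3/2}$, so that
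$\|t^{s-2}\tilde u\|_{\Pi_{\tau/2}}\lesssim M$. By Lemma \ref{wave} it
solves \eqref{C} with data of norm $O(M)$, and Lemma \ref{reg} gives
$\|\tilde u\|_{s,\Pi_{\tau/4}}\lesssim M$. If $s>1-\re\theta_0$, Lemma
\ref{wave} lets us include $cW_\ve$ in the remainder.
\end{proof}

\section{Problem with a critically submerged body.}

We return to $\Omega$ and write $t=|x_1|$, $z=x_2/\phi(x_1)$ in both
cusps. Let $\zeta^\pm\in C^\infty(\overline\Omega\setminus O)$ equal
$1$ in $\Omega^\pm_{\tau/2}$ and $0$ outside $\Omega_\tau^\pm$, and
put $U_3^\ve=\zeta^+W_\ve$, $U_4^\ve=\zeta^-W_\ve$. Let $\mathcal H_s$
be the space with the norm
\[
\|u\|_{\mathcal H_s}=\|u\|_{s,\Omega_\tau}
+\|u\|_{\dot H^2(\Omega\setminus\Omega_{\tau/2})},
\]
which is equivalent to a Hilbert norm. By \eqref{cross} and the usual
trace inequality, $\mathcal H_s\subset\mathcal H_1\subset V$. We say
that $v$ satisfies the \emph{radiation conditions} if
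\begin{equation}\label{rad}
v=\sum_{j=1}^4c_jU_j^0+\tilde v,\qquad\tilde v\in\mathcal H_s .
\end{equation}
When $s>1-\re\theta_0$ we have $U_3^0,U_4^0\in\mathcal H_s$, and we
agree that $c_3=c_4=0$. With this convention $v$ determines $c_j$ and
$\tilde v$.

The data $f$ and $g=(g_1,g_2)$ are assumed to vanish outside $B_R$ and
to have finite norm
\[
D_s(f,g)=\bigl\||x|^sf\bigr\|_\Omega+\inf_G\Bigl(
\bigl\||x|^s\nabla G\bigr\|_\Omega
+\bigl\||x|^{s-2}G\bigr\|_\Omega\Bigr),
\]
where $G$ runs over the functions with traces $g_1$ on $S$ and $g_2$
on $\Gamma$.

Let $\mu$ be a smooth function on $\Gamma$ with $0\le\mu\le1$, equal
to $1$ for $|x_1|<N$ and to $0$ for $|x_1|>2N$. The problem with
absorption is
\begin{equation}\label{A}
\begin{gathered}
\Delta v_\ve-i\ve v_\ve=f\ \text{ in }\Omega,\\
\partial_nv_\ve+i\ve v_\ve=g_1\ \text{ on }S,\qquad
\partial_nv_\ve-(\nu-i\ve\mu)v_\ve=g_2\ \text{ on }\Gamma .
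\end{gathered}
\end{equation}

\begin{lemma}\label{apriori}
For $\ve>0$ problem \eqref{A} has a unique variational solution
$v_\ve\in V\cap L_2(\Omega)$. For small $\ve$,
\begin{equation}\label{dec}
v_\ve=\sum_{j=1}^4c_j^\ve U_j^\ve+\tilde v_\ve,
\end{equation}
where $c_3^\ve=c_4^\ve=0$ if $s>1-\re\theta_0$, and
\begin{equation}\label{est}
\mathcal N(v_\ve):=\sum_{j=1}^4|c_j^\ve|
+\|\tilde v_\ve\|_{\mathcal H_s}
\lesssim D_s(f,g)+\bigl\||x|^{s-1}v_\ve\bigr\|_{\Omega\cap B_{4R}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cross} we have $g\in L_2(\partial\Omega)$ and
$\|t^{-1}v\|_{\Omega_\tau}\lesssim\|v\|_\Gamma+\|\nabla v\|_\Omega$.
So the data define a bounded functional on $V\cap L_2(\Omega)$. The
quadratic form of \eqref{A} is
\[
\|\nabla v\|_\Omega^2-\nu\|v\|_\Gamma^2
+i\ve\bigl(\|v\|^2_\Omega+\|v\|^2_S+\|\mu^{1/2}v\|^2_\Gamma\bigr).
\]
It is coercive, because the part of $\nu\|v\|_\Gamma^2$ with $|x_1|>N$
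is at most $\frac12\|\partial_2v\|_\Omega^2+2\nu^2\|v\|_\Omega^2$,
and the imaginary part controls the rest. The Lax--Milgram theorem
gives $v_\ve$.

We estimate $v_\ve$ in three overlapping regions. In
$\Omega^\pm_{\tau/4}$ we apply Theorem \ref{cusp}, which supplies
$c_3^\ve$ and $c_4^\ve$. In
$K=(\Omega\cap B_{3R})\setminus\overline{\Omega_{\tau/8}}$ we apply
\eqref{ell}. Outside $B_{2R}$ we apply Lemma \ref{half} to
$u=\eta(|x|/R)v_\ve$, extended by zero, which supplies $c_1^\ve$ and
$c_2^\ve$. This is legitimate since a radial cut-off preserves the
condition on $\Gamma$, and
$\|\Delta u-i\ve u\|\lesssim\|v_\ve\|_{H^1(K)}$. The $U_j^\ve$ are
bounded in $H^2(K)$, so the three estimates add up to \eqref{est}.
\end{proof}

At the threshold $\nu=\kappa/8$ the hypothesis of \cite{KM} is the
following.

\smallskip
\textbf{Condition 1$'$.} For zero data, the only solution of \eqref{P}
in $V+\operatorname{span}\{\zeta^+t^{-1/2},\zeta^-t^{-1/2}\}$ is
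$v=0$.

\begin{lemma}\label{uniq}
Assume Condition 1, or Condition 1$'$ if $\nu=\kappa/8$. A solution of
\eqref{P} with zero data which has the form \eqref{rad} is zero.
\end{lemma}

\begin{proof}
Take $r$ small and $L$ large. Let $\xi=\eta(t/r)$ in $\Omega_\tau$ and
$\xi=1-\eta(|x|/L)$ in the rest of $\Omega$. Multiplying the equation
by $\xi\bar v$ and integrating by parts, we get
\begin{equation}\label{flux}
\int_\Omega\im(\bar v\nabla v)\cdot\nabla\xi\,dx=0 .
\end{equation}

In the zone $L<|x|<2L$ we have $v=v_0+\tilde v$ with
$v_0=c_1U_1^0+c_2U_2^0$, and
$|\nabla\xi|\lesssim L^{-1}\lesssim(1+x_2)^{-1}$. The term quadratic
in $\tilde v$ tends to zero as $L\to\infty$, since
$\tilde v\in\dot H^2$. The mixed terms are $O(L^{-1/2})$, since $v_0$
and $\nabla v_0$ are $O(e^{-\nu x_2})$. For $\pm x_1>2N$ we have
$\im(\bar v_0\nabla v_0)=(\mp\nu|c_{1,2}|^2e^{-2\nu x_2},0)$. So this
zone contributes $(|c_1|^2+|c_2|^2)/2$ in the limit.

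In the zone $r<t<2r$ of $\Omega_\tau^\pm$ write $v=v_0+v_1$ with
$v_0=c_{3,4}t^{-1/2+\theta_0}$. The $L_2$ norms of $t^{-1}v_0$ and
$\nabla v_0$ over this zone stay bounded as $r\to0$. Those of
$t^{-1}v_1$ and $\nabla v_1$ tend to zero, since these functions lie
in $L_2(\Omega_\tau)$. As $\theta_0$ is real or purely imaginary,
$\im(\bar v_0\partial_tv_0)=|c_{3,4}|^2t^{-2}\im\theta_0$. So this
zone contributes $\frac\kappa2|c_{3,4}|^2\im\theta_0$ in the limit,
and \eqref{flux} becomes
\[
|c_1|^2+|c_2|^2+\kappa\bigl(|c_3|^2+|c_4|^2\bigr)\im\theta_0=0 .
\]

Thus $c_1=c_2=0$. If $\nu>\kappa/8$, then also $c_3=c_4=0$, and
$v\in V$. If $\nu<\kappa/8$, then $U_3^0,U_4^0\in\mathcal H_1$, and
again $v\in V$. If $\nu=\kappa/8$, then $v$ lies in the space of
Condition~1$'$, because $\zeta^\pm t^{3/2}Q(z)\in V$. In each case
$v=0$.
\end{proof}

\begin{theorem}\label{main}
Assume Condition 1, or Condition 1$'$ if $\nu=\kappa/8$. Let $s$
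satisfy \eqref{adm}, let $f$ and $g$ vanish outside $B_R$, and let
$D_s(f,g)<\infty$. Then problem \eqref{P} has exactly one solution of
the form \eqref{rad}, and
\begin{equation}\label{final}
\sum_{j=1}^4|c_j|+\|\tilde v\|_{\mathcal H_s}\lesssim D_s(f,g).
\end{equation}
This solution is the limit of the solutions \eqref{dec} of \eqref{A}:
as $\ve\to0$, we have $c_j^\ve\to c_j$ and
$\tilde v_\ve\rightharpoonup\tilde v$ weakly in $\mathcal H_s$.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{uniq}. Consider any sequence $\ve\to0$ along
which $\mathcal N(v_\ve)$ is bounded; the data may vary with $\ve$.
Along a subsequence, $c_j^\ve\to c_j$ and
$\tilde v_\ve\rightharpoonup\tilde v$ in $\mathcal H_s$. Define $v$ by
\eqref{rad}. On bounded sets separated from $O$ we have
$U_j^\ve\to U_j^0$ in $H^2$, so $v_\ve\to v$ weakly in $H^2$ and, by
Rellich's theorem, strongly in $L_2$. In particular, we may pass to
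the limit in the left-hand sides of \eqref{A}. Near $O$, formula
\eqref{dec} gives
$\|t^{s-1}v_\ve\|_{\Omega_\delta}\lesssim\delta^s\mathcal N(v_\ve)$
uniformly in $\delta$. Hence
\begin{equation}\label{strong}
|x|^{s-1}v_\ve\to|x|^{s-1}v\quad\text{in }L_2(\Omega\cap B_{4R}).
\end{equation}

We claim that $\mathcal N(v_\ve)\lesssim D_s(f,g)$ for all small $\ve$
and all data. Otherwise there is a sequence as above with
$\mathcal N(v_\ve)=1$ and $D_s\to0$. Its limit $v$ solves \eqref{P}
with zero data, so $v=0$ by Lemma \ref{uniq}. Then \eqref{est} and
\eqref{strong} give $\mathcal N(v_\ve)\to0$, a contradiction.

Now fix the data. By the claim, every sequence $\ve\to0$ has a
subsequence which converges, in the stated sense, to a solution of
\eqref{P} satisfying \eqref{rad} and \eqref{final}. This solution is
unique, so the whole family converges.
\end{proof}

\begin{rem}
With $s=2\gamma$, the space $\mathcal H_s$ is the space
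$\mathcal H^2_\gamma(\Omega)$ of \cite{KM} (see Lemma \ref{norms}),
formula \eqref{rad} describes $\mathbb H^2_{\gamma,0}(\Omega)$, and
$D_s$ is the norm of
$\mathcal W^0_\gamma\times\mathcal W^{1/2}_\gamma$.

For $\nu\ge\kappa/8$, the data in \cite{KM} have compact support and
$D_0<\infty$, so Theorem \ref{main} applies for every $s\in(0,1)$.
The spaces $\mathcal H_s$ increase with $s$. Hence $v$ does not depend
on $s$, and neither does \eqref{dec} once $\ve$ is small, because
$U^\ve_3,U^\ve_4\notin\mathcal H_s$ for $s<1-\re\theta_\ve$. We obtain
the estimate for $0<\gamma<1/2$, and the representation and the
convergence for all $\gamma>0$. This is
\cite[Theorem 3.7, Corollary 3.8]{KM}. For $\nu<\kappa/8$, the choice
$s=1$ gives \cite[Theorem 3.10]{KM}, and $s<1-\theta_0$ gives the
leading term at the cusps.
\end{rem}

\begin{rem}
We have made three conventions of \cite{KM} explicit. The weight in
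the norm of the data is $|x|$, which is equivalent to $|x_1|$ in the
cusps and does not vanish beneath the body. The norm of $\dot H^2$
includes the first derivatives, as the inclusion
$\mathcal H_s\subset V$ used there requires. The constant in
\eqref{final} depends on the size $R$ of the support, as it does
there through the choice of $N$.
\end{rem}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
For small $r$ let $P_j$ be the part of $\Pi_\tau$ where
$2^{-j}r<t<2^jr$, and put
\[
E=\|f\|_{P_3}+\|\nabla G\|_{P_3}
+r^{-2}\bigl(\|G\|_{P_3}+\|u\|_{P_3}\bigr).
\]
It suffices to prove, uniformly for $r$ below some $r_0<\delta'/8$,
that
\begin{equation}\label{dyad}
\|\nabla^2u\|_{P_1}+r^{-1}\|\nabla u\|_{P_1}
+r^{-2}\|\partial_2u\|_{P_1}\lesssim E .
\end{equation}
Indeed, we then multiply by $r^s$, square, sum over $r=2^{-m}r_0$, and
use \eqref{ell} in the remaining part of $\Pi_\delta$.

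\emph{First derivatives.} Take a cut-off $\xi(t)$ equal to $1$ on
$P_2$ and supported in $P_3$, with $|\xi'|\lesssim r^{-1}$. Multiply
\eqref{C} by $\xi^2\bar u$, integrate by parts and take the real part.
Since $\|u\|_{P_3}\le r^2E$, we get
\[
\|\xi\nabla u\|^2\lesssim rE\,\|\xi\nabla u\|+r^2E^2
+\|\xi G\|^2_{\partial\Omega}+\|\xi u\|^2_{\partial\Omega}.
\]
By \eqref{cross}, the last two terms are
$O(r^2E^2+r^2\|\xi\nabla u\|^2)$. For small $r$ it follows that
$\|\nabla u\|_{P_2}\lesssim rE$.

\emph{Second derivatives.} Now let $\xi(t)$ equal $1$ on $P_1$ and be
supported in $P_2$, with $|\xi^{(j)}|\lesssim r^{-j}$. Put $w=\xi u$.
By the previous step, $\|\Delta w\|\lesssim E$ and
$\|\xi\nabla^2u\|\lesssim\|\nabla^2w\|+E$. The boundary conditions say
that $\partial_2w$ coincides, for $z=0$ and $z=1$, with
\[
\Psi=\xi\Bigl(z\phi'\partial_1u+zJ(G-i\ve u)
-(1-z)\bigl(G+(\nu-i\ve)u\bigr)\Bigr).
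\]
Thus $q=\partial_2w-\Psi$ belongs to $H^1_0(P_2)$. As
$|\phi'|\lesssim r$ and $|\nabla z|\lesssim r^{-2}$,
\begin{equation}\label{Psi}
\|\nabla\Psi\|+r^{-2}\|\Psi\|\lesssim E+r\|\nabla^2w\| .
\end{equation}
Testing the distributional identity
$\Delta q=\partial_2\Delta w-\Delta\Psi$ with $\bar q$ gives
$\|\nabla q\|\le\|\Delta w\|+\|\nabla\Psi\|$. Since
$\nabla\partial_2w=\nabla q+\nabla\Psi$ and
$\partial_1^2w=\Delta w-\partial_2^2w$, we arrive at
\[
\|\nabla^2w\|+\|\nabla q\|\lesssim E+r\|\nabla^2w\| .
\]
For small $r$ the last term is absorbed. Finally, $q$ vanishes on
$\Gamma$, so $\|q\|\lesssim r^2\|\partial_2q\|$. With \eqref{Psi} this
gives $r^{-2}\|\partial_2w\|\lesssim E$, and \eqref{dyad} is proved.
\end{proof}

The last lemma serves only to identify our spaces with those of
\cite{KM}. There, with $s=2\gamma$ and $u^\perp=u-\av u$, the norm of
the cusp space $\mathcal V^2_\gamma(\Pi_\tau)$ is, up to equivalence,
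\begin{equation}\label{KMnorm}
\sum_{j=0}^2\Bigl(\|t^{s-2+j}\nabla^ju\|_{\Pi_\tau}
+\|t^{s-4+2j}\nabla^ju^\perp\|_{\Pi_\tau}\Bigr).
\end{equation}

\begin{lemma}\label{norms}
The norm \eqref{KMnorm} is equivalent to $\|u\|_{s,\Pi_\tau}$, and
functions vanishing near $O$ are dense in the corresponding space.
\end{lemma}

\begin{proof}
The norm \eqref{KMnorm} dominates ours, because
$\partial_2u=\partial_2u^\perp$. Conversely, \eqref{cross},
\eqref{mean} and the derivative of \eqref{mean} give
\begin{gather*}
|u^\perp|\lesssim t^2\av{|\partial_2u|},\qquad
|\partial_1u^\perp|\lesssim\av{t^2|\nabla^2u|+t|\partial_2u|},\\
|\av u''|\lesssim\av{|\nabla^2u|+|\partial_2u|},
\end{gather*}
and averaging does not increase $L_2$ norms with weights depending on
$t$ alone. For density, multiply by $\eta(t/r)$ and let $r\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AADL} G. Acosta, M.G. Armentano, R.G. Dur\'an, A.L. Lombardi,
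Nonhomogeneous Neumann problem for the Poisson equation in domains
with an external cusp, \emph{J. Math. Anal. Appl.} 310 (2005),
397--411.

\bibitem{E} D.M. Eidus, On the principle of limiting absorption,
\emph{Mat. Sb.} 57(99) (1962), 13--44.

\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth
Domains}, Pitman, 1985.

\bibitem{J} F. John, On the motion of floating bodies, II,
\emph{Comm. Pure Appl. Math.} 3 (1950), 45--101.

\bibitem{KaM} I.V. Kamotski, V.G. Maz'ya, On the third boundary value
problem in domains with cusps, \emph{J. Math. Sci.} 173 (2011),
609--631.

\bibitem{KM} I.V. Kamotski, V.G. Maz'ya, On linear water wave problem
in the presence of a critically submerged body, arXiv:1202.1217
(2012).

\bibitem{KMV} N. Kuznetsov, V. Maz'ya, B. Vainberg, \emph{Linear Water
Waves: A Mathematical Approach}, Cambridge University Press, 2002.

\bibitem{MOT} D. Maity, V. Ocqueteau, M. Tucsnak, Scattering of water
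waves in presence of a partially immersed obstacle, arXiv:2611.14215
(2026).

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, 2000.

\bibitem{NPT} S.A. Nazarov, N. Popoff, J. Taskinen, Plummeting and
blinking eigenvalues of the Robin Laplacian in a cuspidal domain,
arXiv:1809.10963 (2018).

\bibitem{NT} S.A. Nazarov, J. Taskinen, Radiation conditions at the
top of a rotational cusp in the theory of water-waves, \emph{ESAIM
Math. Model. Numer. Anal.} 45 (2011), 947--979.

\end{thebibliography}

\end{document}
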